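# Expectation Consistency beyond the exponential order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard et al. conjectured that adaptive TAP, Expectation Consistency (EC) and Vector Approximate Message Passing give the exact free entropy density of models with rotationally invariant couplings at high temperature. Existing proofs determine $\log Z$ up to $o(N)$. We determine the partition function $Z$ itself. For bounded site-dependent priors, in a macroscopic external field or with spin-flip symmetry, and for couplings of norm below an absolute constant, we prove that $Z$ equals its EC approximation times an explicit factor, up to $1+o(1)$. For Ising spins in zero field we reach the true end of the paramagnetic phase, whatever the order of the transition. In that whole phase the ratio of the Ising and spherical partition functions tends to $1$, has Gaussian fluctuations of order $N^{-1/2}$, and admits an expansion to every order in $N^{-1/2}$. The correlation matrix stays within bounded Frobenius distance of its EC prediction. On the way we show that paramagnetism is monotone for the majorization order on resolvents.

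## 1 Introduction

### 1.1 Background and related works

Spin models with rotationally invariant couplings are the standard test for mean-field methods beyond independent disorder. Parisi and Potters [PP95] resummed the high-temperature expansion of the random orthogonal model of [MPR94]. They observed that its dominant diagrams are those of a spherical model. Maillard, Foini, Lage Castellanos, Krzakala, Mézard and Zdeborová [MFL+19] extended the resummation to general spectra and priors, and identified it with the EC [OW05] and VAMP [RSF19] approximations. Their main conjecture is that these approximations are asymptotically exact in the high-temperature phase.

The free entropy density is now well understood for Ising spins. At small coupling it was computed in zero field in [BS16] and with a field in [FW21]. The TAP equations were proved with squared error $o(N)$ in [FLS22]. The work [FMWW26] reaches the explicit condition $\|\beta J\|<1/2$ and also treats smooth priors, and [OAI26] gives a variational formula at every temperature. All these results leave a factor $e^{o(N)}$ in $Z$ undetermined. The corrections to EC have been studied through formal cumulant expansions [OPW13].

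Finer results concern Gaussian couplings or spherical spins. For the zero-field Sherrington–Kirkpatrick (SK) model, the fluctuations of $Z$ were found in [ALR87], and the correlation matrix in [EAG22, BSXY22]. Du and Huang [DH26] proved that the ratio of the Ising and spherical SK partition functions tends to $1$ in $L^2$ at the critical point, and [CLSX26] treats the critical window. An $O(1)$ bound on the TAP error in a spherical linear model appears in [LY26].

For a general spectrum the transition is expected to be discontinuous in some cases [MPR94]. The second moment of $Z$ can then be dominated by macroscopic overlaps inside the paramagnetic phase, so an $L^2$ comparison is not enough.

### 1.2 Organization of the paper and summary of the results

We use the following ensemble.

**Model S.** $J=ODO^\top$, where $O$ is Haar distributed on $O(N)$ and $D=\mathrm{Diag}(d_1\ge\dots\ge d_N)$ is deterministic. The empirical law of the $d_j$ converges to a compactly supported law $\rho$ that is not a point mass. The extreme eigenvalues converge to the edges $\lambda_{\max},\lambda_{\min}$ of its support.

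A random spectrum independent of $O$ is handled by conditioning. We fix $\beta>0$ and put $A=\beta J$.

- **Spherical integrals.** Sec. 2 collects the estimates on the spherical model used in the rest of the paper.

- **Generic priors and fields.** Theorem 1, in Sec. 3, proves the conjecture of [MFL+19] for Model S at small coupling, for all bounded priors, with error $O(1)$ in $\log Z$. It then identifies $Z/Z_{\rm EC}$ up to $o(1)$. The proof conditions on the TAP solution. This idea comes from [Bol18, DS19, FW21], which condition on iterates, and from [Hua24], which plants an exact solution.

- **The whole paramagnetic phase.** Theorem 2, in Sec. 4, treats Ising spins in zero field. Throughout the open interval of temperatures where the Parisi–Potters formula is right at order $N$, we obtain the limit law of $Z$, its expansion to all orders, and the correlation matrix. As in [DH26], we compare the cube and the sphere through a two-replica kernel.

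- **Control of the overlap.** Sec. 5 proves that macroscopic overlaps are exponentially unlikely in this interval (Theorem 3). For Gaussian models, estimates of this kind come from interpolation bounds [Che19, EAKJ20]. Our proof uses majorization and the Nishimori symmetry, and needs no formula for the critical temperature.

We do not treat bipartite models. With a field, our temperature range is smaller than that of the $o(N)$ results of [FMWW26].

**Notation.** We write $\mathrm{tr}$ for the trace divided by the dimension, $\langle\cdot\rangle$ for Gibbs averages, and $O_P,o_P$ for orders in probability. Integrals on the sphere $\{|u|^2=N\}$ are with respect to its uniform probability measure. The constants $c,C>0$ do not depend on $N$, which is always taken large.

## 2 The spherical model with one and two replicas

### 2.1 The R-transform at finite size

For $v\ge0$, let $R(v)$ be the unique real number such that

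$$B=A-R(v)I,\qquad G=(I-vB)^{-1}\succ0,\qquad \mathrm{Tr}\,GB=0. \tag{1}$$

It depends only on the spectrum of $A$ and lies between its extreme eigenvalues. Let $\beta_s=\int\rho(d\lambda)/(\lambda_{\max}-\lambda)\in(0,\infty]$. If $\beta v<\beta_s$, then $R(v)\to\beta\mathcal R_\rho(\beta v)$, where $\mathcal R_\rho$ is the R-transform of $\rho$. In that case the spectrum of $G$ stays in a compact subset of $(0,\infty)$, locally uniformly in $v$.

Since $G=I+vGB$, we have $\mathrm{tr}\,G=1$. Differentiating (1) gives

$$R'=\frac{\mathrm{tr}\,G^2B^2}{\mathrm{tr}\,G^2}=\mathrm{tr}\,G^2B^2-\frac{(\mathrm{tr}\,G^2B)^2}{\mathrm{tr}\,G^2},\qquad v^2R'=1-\frac1{\mathrm{tr}\,G^2}, \tag{2}$$

$$\frac1N\log\det G=\int_0^vR-vR(v). \tag{3}$$

### 2.2 A Gaussian representation

**Lemma 1.** Let $k\in\{1,2\}$, and let $W=(W_j)_{j\le k}$ be uniform among $n\times k$ matrices with $W^\top W=nI$. Let the $G_j$ be commuting symmetric matrices with spectra in $[1/\kappa,\kappa]$, and let $h_j\in\mathbb R^n$. Then

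$$\mathbb E\exp\sum_j\Big(\tfrac12W_j^\top(I-G_j^{-1})W_j+h_j\cdot W_j\Big)=\varrho\prod_j(\det G_j)^{1/2}e^{h_j^\top G_jh_j/2},$$

with $\varrho\le C(\kappa)$. Suppose moreover that $|h_j|=O(1)$, that $\|G_j-G\|\to0$ for some $G$, and that $\mathrm{Tr}\,G_j=n+t_j\sqrt n$ with $t_j=O(1)$. Then

$$\varrho=(\mathrm{tr}\,G^2)^{-k(k+1)/4}\exp\Big(-\frac{\sum_jt_j^2}{4\,\mathrm{tr}\,G^2}\Big)+o(1).$$

*Proof.* The matrix $W$ is a standard Gaussian matrix conditioned on its Gram matrix. So the identity holds with $\varrho=p(nI)/p_0(nI)$. Here $p$ is the density of the Gram matrix of independent vectors with laws $\mathcal N(G_jh_j,G_j)$, and $p_0$ is the same density for standard vectors.

In a common eigenbasis, the Gram matrix is a sum of $n$ independent terms $\omega\omega^\top$ with $\omega\in\mathbb R^k$ Gaussian. For symmetric $T$ we have $|\mathbb Ee^{i\omega^\top T\omega}|\le(1+c\|T\|^2)^{-1/4}$, whatever the mean of $\omega$. The characteristic function of the Gram matrix divided by $\sqrt n$ is therefore at most $(1+c\|T\|^2/n)^{-n/4}$. For $n\ge8$ this is dominated by a fixed integrable function.

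Fourier inversion then bounds the densities, and turns the central limit theorem into uniform convergence of densities. The limiting entries are independent, with variance $2\,\mathrm{tr}\,G^2$ on the diagonal and $\mathrm{tr}\,G^2$ off it. ∎

Take $k=1$, $v=1$ and $\beta<\beta_s$. By (3) we recover the asymptotics of the rank-one spherical integral (compare [GM05]):

$$Z_{\rm sph}:=\int e^{u^\top Au/2}=\exp\Big(\frac N2\int_0^1R\Big)\Big[(\mathrm{tr}\,G^2)^{-1/2}+o(1)\Big]. \tag{4}$$

### 2.3 Concentration

On $SO(n)$, a function $\phi$ that is $\Lambda$-Lipschitz for the Frobenius norm satisfies [Mec19, Ch. 5]

$$\mathbb Ee^{\phi-\mathbb E\phi}\le e^{C\Lambda^2/n},\qquad \mathrm{Var}\,\phi\le\frac Cn\,\mathbb E|\nabla\phi|^2. \tag{5}$$

We apply this to functions of $O$ that are invariant under a sign change of a row, or of a column. For these, $O(N)$ can be replaced by $SO(N)$.

Call a sequence of symmetric matrices $G$ *admissible* if $\mathrm{tr}\,G=1$ and the spectra stay in a compact subset of $(0,\infty)$. Let $f_G(u)\propto e^{-u^\top G^{-1}u/2}$ be the corresponding probability density on the sphere, and let $w\sim\mathcal N(0,G)$.

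The density of $w$ varies by a bounded factor along each radial segment of the shell $N\le|w|^2\le N+1$. By the proof of Lemma 1, this shell has probability at least $c/\sqrt N$. Gaussian concentration therefore gives, for fixed $t>0$ and every $1$-Lipschitz $\phi$ on $\mathbb R^N$,

$$\int f_G\,\mathbf 1\{|\phi-\mathbb E\phi(w)|>t\sqrt N\}\le e^{-ct^2N}. \tag{6}$$

The constant $c$ depends only on the bounds on the spectrum.

## 3 The partition function for generic priors

### 3.1 The EC approximation and its correction

Let $P_1,\dots,P_N$ be deterministic probability measures on $[-1,1]$, possibly depending on $N$. External fields are absorbed in the $P_i$. The partition function is

$$Z=\int e^{x^\top Ax/2}\prod_iP_i(dx_i).$$

We assume $\|A\|\le\varepsilon_0$, where $\varepsilon_0$ is a small absolute constant.

For $a\in\mathbb R^N$ and $r\in\mathbb R$, consider the tilted probability measures $z_i^{-1}e^{a_ix+rx^2/2}P_i(dx)$. Denote their first four cumulants by $m_i,v_i,\kappa_{3,i},\kappa_{4,i}$. Put $V=\mathrm{Diag}(v_i)$, $v=\mathrm{tr}\,V$ and $B=A-rI$. The TAP equations, which are also the fixed point equations of VAMP, read

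$$r=R(v),\qquad a=Bm. \tag{7}$$

They have a unique solution. Indeed, the cumulants have bounded derivatives in $(a_i,r)$, and $0\le R'\le4\varepsilon_0^2$ by (2). So the first equation defines by contraction a smooth function $r(a)$, with $|r|\le\varepsilon_0$ and $|\nabla r|\le C\varepsilon_0^2/\sqrt N$. This function does not depend on $O$. With $m(a)=m(a,r(a))$ we get $\|\nabla m\|\le2$, and the map

$$\Psi_A(a)=(A-r(a)I)\,m(a)$$

satisfies $\|\nabla\Psi_A\|\le C\varepsilon_0\le1/2$.

At the solution of (7), define

$$Z_{\rm EC}=\frac{e^{-m^\top Bm/2}\prod_iz_i}{\sqrt{\det(I-VB)}},\qquad Z_{\rm TAP}=\frac{e^{-m^\top Bm/2}\prod_iz_i}{\sqrt{\det(I-vB)}}.$$

The first expression is the EC functional evaluated at the cavity parameters $(a,r)$, with the site variances $v_i$. The second uses their average. By (3), its logarithm is the resummed Plefka free entropy of [MFL+19]:

$$\log Z_{\rm TAP}=\sum_i\Big[\log z_i-a_im_i-\frac r2(v_i+m_i^2)\Big]+\frac12m^\top Am+\frac N2\int_0^vR.$$

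Finally, set

$$\tau=\mathrm{tr}\,V^2,\qquad \Theta=\frac1N\sum_i\kappa_{4,i}+\frac1N\,\kappa_3^\top B(I-VB)^{-1}\kappa_3 .$$

**Theorem 1.** There is an absolute constant $\varepsilon_0>0$ such that the following holds when $\|A\|\le\varepsilon_0$.

(i) For all priors, $\log Z=\log Z_{\rm TAP}+O_P(1)$ and $|\langle x\rangle-m|^2=o_P(\sqrt N)$.

(ii) Suppose that all the $P_i$ are even, or that the field is macroscopic, in the sense that

$$\liminf_N\ \min_{|r|\le\varepsilon_0}\ \frac1N|m(0,r)|^2>0. \tag{F}$$

Then

$$\frac Z{Z_{\rm EC}}=\left(1-\frac{R'(v)\,\Theta}{2\,(1-R'(v)\,\tau)}\right)^{-1/2}+o_P(1). \tag{8}$$

**Remark.** For Ising spins in fields $h_i$, condition (F) says that $\liminf N^{-1}\sum_i\tanh^2h_i>0$. In zero field, $\tau=1$ and $\Theta=-2$, so the factor in (8) is $\sqrt{1-R'(1)}<1$. The error $O_P(1)$ in (i) is therefore optimal.

To begin the proof, let $y=x-m$, with $x$ drawn from the tilted product measure. Put

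$$X=\mathbb E_y\,e^{y^\top By/2},\qquad X_0=\det(I-VB)^{-1/2},\qquad \bar y=X^{-1}\mathbb E_y\big[y\,e^{y^\top By/2}\big].$$

We view these quantities, and also $v,\tau,\Theta$, as functions of an arbitrary pair $(a,A)$, with $r=r(a)$. When $a=Bm$, we have

$$\tfrac12x^\top Ax=a\cdot x+\tfrac r2|x|^2+\tfrac12y^\top By-\tfrac12m^\top Bm.$$

So at the solution of (7), $Z/Z_{\rm EC}=X/X_0$ and $\langle x\rangle-m=\bar y$.

### 3.2 The two-replica kernel

In this subsection and the next, we fix deterministic sequences of:

- vectors $a$;
- matrices $A_0$ with the spectrum of $\beta D$;
- subspaces $\mathcal E\subset\mathbb R^N$ of dimension at most $2$.

We take $A=UA_0U^\top$, where $U$ fixes $\mathcal E$ pointwise and is Haar distributed on $SO(\mathcal E^\perp)$. Since the sequences are arbitrary, all conclusions are uniform in them. We abbreviate $R'=R'(v)$.

For $y\in\mathbb R^N$, let $\xi$ be its projection on $\mathcal E$ and let $s=(|y|^2-Nv)/\sqrt N$. For two vectors $y,y'$, put

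$$p=\frac{y\cdot y'}{\sqrt N},\qquad \Sigma=|\xi|^2+|\xi'|^2+s^2+s'^2+2p^2,\qquad \mathcal K=\mathbb E_U\,e^{(y^\top By+y'^\top By')/2}.$$

**Lemma 2.** There are a number $c_N\asymp\det(I-vB)^{-1}$ and a symmetric operator $\Gamma$ on $\mathcal E$, with $\|\Gamma\|\le C\varepsilon_0$, such that the following holds with absolute constants. If $|y|^2,|y'|^2\le4N$, then $\mathcal K\le Cc_Ne^{C\varepsilon_0\Sigma}$. Uniformly for bounded $\Sigma$,

$$\mathcal K=c_N\,\psi(y)\psi(y')\,e^{R'p^2/2}(1+o(1)),\qquad \psi(y)=e^{\xi^\top\Gamma\xi/2+R's^2/4}.$$

*Proof.* Let $n=\dim\mathcal E^\perp$. Write $B_{\mathcal E}$ and $\tilde B$ for the diagonal blocks of $A_0-rI$, and $F:\mathcal E\to\mathcal E^\perp$ for its off-diagonal block.

Both sides of the claimed estimates are unchanged if $(y,y')$ is mixed by a $2\times2$ rotation. Choose the rotation so that the components in $\mathcal E^\perp$ are orthogonal. Call their squared norms $nq_1,nq_2$, so that $q_j\le9$, and call the components in $\mathcal E$ $\xi_1,\xi_2$. Put $s_j=\sqrt n(q_j-v)$. Then $s_1^2+s_2^2\le C(1+\Sigma)$, and for bounded $\Sigma$ we have $s_1^2+s_2^2=s^2+s'^2+2p^2+o(1)$.

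Apply Lemma 1 with $G_j=(I-q_j\tilde B)^{-1}$ and $h_j=\sqrt{q_j}F\xi_j$. It gives

$$\mathcal K=\varrho\prod_{j=1,2}(\det G_j)^{1/2}\exp\Big(\tfrac12\xi_j^\top(B_{\mathcal E}+q_jF^\top G_jF)\xi_j\Big).$$

Let $\tilde G=(I-v\tilde B)^{-1}$, and let $G$ be as in (1). By interlacing, $\mathrm{Tr}\,\phi(\tilde B)=\mathrm{Tr}\,\phi(B)+O(1)$ for bounded Lipschitz $\phi$. In particular $\mathrm{Tr}\,\tilde G\tilde B=O(1)$ and $\det\tilde G\asymp\det G$. Taylor's formula in $q_j$ gives

$$\log\det G_j\le\log\det\tilde G+C+C\varepsilon_0^2s_j^2,$$

which proves the upper bound. For bounded $\Sigma$ it gives

$$\log\det G_j=\log\det\tilde G+\tfrac12s_j^2\,\mathrm{tr}\,G^2B^2+o(1),\qquad t_j=s_j\,\mathrm{tr}\,G^2B+o(1).$$

By Lemma 1 and (2), the total coefficient of $s_j^2$ in $\log\mathcal K$ is $R'/4$. The result follows with $c_N=(\mathrm{tr}\,G^2)^{-3/2}\det\tilde G$ and $\Gamma=B_{\mathcal E}+vF^\top\tilde GF$. ∎

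### 3.3 Comparison with a Gaussian integral

Call $\mathcal E$ *delocalized* if the largest sup norm of a unit vector of $\mathcal E$ tends to $0$. We count $\{0\}$ as delocalized.

**Lemma 3.** In the setting of Sec. 3.2, $\log X=-\frac12\log\det(I-vB)+O_P(1)$ and $|\bar y|^2=o_P(\sqrt N)$. If $\mathcal E$ is delocalized, then $X/X_0$ equals the right side of (8).

*Proof.* Let $\mu_1$ be the law of $y=x-m$, which is supported on $|y|^2\le4N$. Let $(y,t)$ be a centered Gaussian vector with the same covariance as $(y,s)$ under $\mu_1$. Define the finite measure

$$\mu_2(\cdot)=\mathbb E\big[e^{R't^2/4};\ |y|^2\le4N,\ y\in\cdot\,\big].$$

Put $X_j=\int e^{y^\top By/2}d\mu_j$ and $\alpha_j=\int\psi\,d\mu_j$. Thus $X_1=X$.

*The Gaussian integral.* We have $\mathrm{Cov}(y,t)=\kappa_3/\sqrt N$ and $\mathrm{Var}\,t=2\tau+N^{-1}\sum_i\kappa_{4,i}$. After tilting by $e^{y^\top By/2}$, the variance of $t$ becomes $2\tau+\Theta$. After the further tilt by $e^{R't^2/4}$, the covariance of $y$ is at most $2I$, so the cutoff is negligible. Hence, uniformly in $U$,

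$$X_2=X_0\,(1-R'\tau-R'\Theta/2)^{-1/2}(1+o(1)). \tag{9}$$

*The overlap decouples.* Take two independent replicas, each of them either of law $\mu_1$ or Gaussian. We claim that $p$ is asymptotically $\mathcal N(0,\tau)$ and independent of the variables $\xi,s,t$ of both replicas.

We can write $t=\sum_it_i$ with the pairs $(y_i,t_i)$ independent. A fixed linear combination of the variables $\xi,s,t$ of the two replicas then has the form $\sum_i(\phi_i+\phi_i')$. Each term depends on one site of one replica, and $\delta_i=\|\phi_i\|_2+\|\phi_i'\|_2$ satisfies $\sum_i\delta_i^2=O(1)$. Since $y_i$ and $y_i'$ are centered,

$$\mathbb Ee^{\mathrm i(\phi_i+\phi_i'+\theta y_iy_i'/\sqrt N)}=e^{-\theta^2v_i^2/2N}\,\mathbb Ee^{\mathrm i(\phi_i+\phi_i')}+O\Big(\frac{\delta_i^2}{\sqrt N}+\frac{\delta_i}N+\frac1{N^{3/2}}\Big).$$

The errors sum to $O(N^{-1/2})$, which proves the claim.

*Second moments.* On the event $|y|^2,|y'|^2\le4N$, the variables $\xi,s,t,p$ have sub-Gaussian tails with absolute constants. This follows from Hoeffding's inequality, and from Bernstein's inequality for $s$ in the Gaussian case, where $|s|\le4\sqrt N$. For small $\varepsilon_0$, the upper bound of Lemma 2 therefore gives uniform integrability. We obtain $\alpha_j\asymp1$ and

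$$\mathbb E_UX_jX_l=c_N\big[\alpha_j\alpha_l(1-R'\tau)^{-1/2}+o(1)\big],\qquad j,l\in\{1,2\}.$$

It follows that $\mathbb E_U(X_1/\alpha_1-X_2/\alpha_2)^2=o(c_N)$, and by (9) that $\mathbb E_UX_0^2\asymp c_N$.

The function $\log X_0$ is $C\sqrt N$-Lipschitz in $U$. By (5), $\log X_0=\frac12\log c_N+O_P(1)$. Therefore

$$X_1/X_2=\alpha_1/\alpha_2+o_P(1), \tag{10}$$

and the estimate on $\log X$ follows. The limit law of $p$ is symmetric, so

$$\mathbb E_U\big[X^2|\bar y|^2\big]=\sqrt N\iint p\,\mathcal K\,d\mu_1d\mu_1=o(\sqrt N\,c_N).$$

This gives the estimate on $\bar y$.

*The constant.* Suppose that $\mathcal E$ is delocalized. By Lyapunov's theorem, $(\xi,s)$ under $\mu_1$ has asymptotically the law of the Gaussian pair $(\xi,t)$. Under the Gaussian law, $(\xi,t,s)$ is asymptotically Gaussian, and $s$ has variance $2\tau$ and is uncorrelated with $(\xi,t)$. Hence $\alpha_2=(1-R'\tau)^{-1/2}\alpha_1+o(1)$. Combining this with (9) and (10) finishes the proof. ∎

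### 3.4 Conditioning on the TAP solution

We return to Model S, where $a$ depends on $A$. Let $\zeta$ be an independent standard Gaussian vector, and let $\hat a$ solve

$$\hat a=\Psi_A(\hat a)+N^{-10}\zeta.$$

Then $|\hat a-a|\le2N^{-10}|\zeta|$. The functions $\log X$, $\log X_0$, $\log\det(I-vB)$, $\bar y$ and the right side of (8) have derivatives $O(N^2)$ in $a$. So it suffices to prove the conclusions of Lemma 3 for the pair $(\hat a,A)$.

For $b\in\mathbb R^N$, let $\mathcal E(b)=\mathrm{span}(b,m(b))$.

**Lemma 4.** For every measurable set $\mathcal B$, with $U$ Haar distributed on $SO(\mathcal E(\hat a)^\perp)$,

$$\mathbb P\big((\hat a,A)\in\mathcal B\big)\le C\,\mathbb E\Big[\mathbb P_U\big((\hat a,UAU^\top)\in\mathcal B\big)^{1/2}\Big].$$

*Proof.* Let $\varphi$ be the density of $N^{-10}\zeta$. Given $A$, the density of $\hat a$ at $b$ is

$$\varphi(b-\Psi_A(b))\,\Delta(b,A),\qquad \Delta=\det(I-\nabla\Psi_A(b)).$$

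Fix $b$, and replace $A$ by $UAU^\top$ with $U\in SO(\mathcal E(b)^\perp)$. The law of $A$ is unchanged. The factor $\varphi$ is also unchanged, because $b-\Psi_{UAU^\top}(b)=U(b-\Psi_A(b))$.

Since $\|\nabla\Psi_A\|\le1/2$ and $\|\nabla m\|\le2$, the function $\log\Delta(b,UAU^\top)$ is $C\sqrt N$-Lipschitz in $U$. By (5), $\mathbb E_U\Delta^2\le C(\mathbb E_U\Delta)^2$. Cauchy–Schwarz gives $\mathbb E_U[\Delta\mathbf 1_{\mathcal B}]\le C\,\mathbb E_U[\Delta]\,\mathbb P_U(\mathcal B)^{1/2}$. Multiply by $\varphi$ and integrate over $b$ and $A$. ∎

Lemmas 3 and 4 prove part (i) of Theorem 1. If the priors are even, then $a=m=0$, and part (ii) is Lemma 3 with $\mathcal E=\{0\}$. Under (F), part (ii) follows from Lemmas 3 and 4 and the next statement.

**Lemma 5.** Under (F), with probability tending to one, all unit vectors of $\mathcal E(\hat a)$ have sup norm at most $N^{-1/3}$.

*Proof.* Since $|m_i|\le1$, it suffices to show that with probability tending to one

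$$|m|\ge c\sqrt N,\qquad \|a\|_\infty\le\log N,\qquad \mathrm{dist}(a,\mathbb Rm)\ge c\sqrt N.$$

These bounds pass from $a$ to $\hat a$.

*First bound.* We have $|a|\le2\varepsilon_0|m|$ and $|m(0,r)|\le|m|+|a|$. So it follows from (F).

*Second bound.* By contraction, $|a(A)-a(A')|\le2\sqrt N\|A-A'\|$ for matrices with the same spectrum. By (5), each $a_i-\mathbb Ea_i$ is sub-Gaussian with bounded variance.

To bound the mean, let $T_i$ flip the sign of coordinate $i$. Changing one coordinate of $a$ moves $r(a)$ by $O(1/N)$. Hence $|m(T_ia)-T_im(a)|\le C$, and $T_ia$ solves the fixed point equation of $T_iAT_i$ up to an error of norm $C$. By contraction, $|a(T_iAT_i)-T_ia(A)|\le C$. As $T_iAT_i$ has the law of $A$, we get $|\mathbb Ea_i|\le C$. A union bound concludes.

*Third bound.* The projection of $a$ on $\mathbb Rm$ is $\lambda m$ with $|\lambda|\le2\varepsilon_0$. For $|\lambda|\le2\varepsilon_0$ and $|r|\le\varepsilon_0$, let $w(\lambda,r)$ be the solution of $w=m(\lambda w,r)$. It is deterministic and $C\sqrt N$-Lipschitz in $(\lambda,r)$.

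Suppose that $|a-\lambda m|\le\delta\sqrt N$. Then $|m-w|\le2\delta\sqrt N$. For small $\delta$, it follows that $|w|\ge c\sqrt N$ and $|(A-(r+\lambda)I)w|\le2\delta\sqrt N$. On the other hand, (5) and a net in $(\lambda,r)$ give, uniformly in these parameters,

$$|(A-(r+\lambda)I)w|^2=|w|^2\,\mathrm{tr}(A-(r+\lambda)I)^2+o_P(N)\ge\beta^2\,\mathrm{Var}(\rho)\,|w|^2+o_P(N).$$

The two estimates are incompatible for small $\delta$. ∎

This completes the proof of Theorem 1.

## 4 The Ising model in the whole paramagnetic phase

### 4.1 Statement of the results

From now on, $x$ is uniform on $\{\pm1\}^N$ and $Z=\mathbb E_xe^{x^\top Ax/2}$. Then $\mathbb EZ=Z_{\rm sph}$ and $Z_{\rm EC}=Z_{\rm TAP}=\exp(\frac N2\int_0^1R)$. The end of the paramagnetic phase is

$$\beta_c=\sup\Big\{\beta<\beta_s:\ \frac1N\mathbb E\log Z\to\frac12\int_0^\beta\mathcal R_\rho\Big\}.$$

It is positive, by [BS16] or by Theorem 1 and (5).

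Let $G=OG_\beta O^\top$ be the matrix (1) at $v=1$, with $G_\beta$ diagonal. It is the EC prediction for the correlation matrix. Put

$$M=G-I,\qquad \chi=\mathrm{tr}\,M^2,\qquad \Xi=\sum_iM_{ii}^2-\frac{2N\chi}{N+2}.$$

The number $\chi$ is deterministic and has a positive limit.

With $f=f_{G_\beta}$ we have

$$L:=Z/Z_{\rm sph}=\mathbb E_xf(O^\top x).$$

Let $f_\ell$ be the component of $f$ on spherical harmonics of degree $\ell$, and put $L_\ell=\mathbb E_xf_\ell(O^\top x)$. This is a polynomial of degree $\ell$ in the entries of $O$, whose coefficients are determined by moments of the spherical model.

**Theorem 2.** Let $0<\beta<\beta_c$.

(i) We have $\log Z=\log Z_{\rm sph}-\frac14\Xi+O_P(1/N)$, and

$$\frac{\sqrt{2N}}{\chi}\,\log\frac Z{Z_{\rm sph}}\ \Longrightarrow\ \mathcal N(0,1).$$

In particular, $Z/Z_{\rm EC}=(1+\chi)^{-1/2}+o_P(1)$.

(ii) For every fixed $k\ge0$,

$$\frac Z{Z_{\rm sph}}=\sum_{\ell\le4k}L_\ell+O_P\big(N^{-(k+1)/2}\big).$$

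(iii) $\|\langle xx^\top\rangle-G\|_F=O_P(1)$. In particular, $\|\langle xx^\top\rangle\|=O_P(1)$.

**Remark.** The threshold $\beta_c$ is optimal. For $\beta_c<\beta<\beta_s$, Jensen's inequality and (5) show that $Z/Z_{\rm sph}$ is exponentially small along a subsequence. The order in (iii) is also optimal, since the diagonal alone contributes $\sum_iM_{ii}^2=2\chi+o_P(1)$.

**Examples.** For the semicircle law of variance one, $\chi\to\beta^2/(1-\beta^2)$. For the random orthogonal model, $\rho=\frac12(\delta_1+\delta_{-1})$ and $\sqrt\chi\to(\sqrt{1+4\beta^2}-1)/(2\beta)$.

The assumption $\beta<\beta_c$ enters through the following result, whose proof is postponed to Sec. 5. We write $q=x\cdot x'/N$ for the overlap.

**Theorem 3.** Let $0<\beta<\beta_c$ and $\epsilon>0$. There is $c>0$ such that the event

$$\Omega=\Big\{\mathbb E_{x,x'}\big[f(O^\top x)f(O^\top x')\mathbf 1\{|q|>\epsilon\}\big]\le e^{-cN}\Big\}$$

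satisfies $\mathbb E[(1+L)\mathbf 1_{\Omega^c}]\le e^{-cN}$.

### 4.2 Small overlaps

Let $\nu(q)\propto(1-q^2)^{(N-3)/2}$ be the density of the overlap of two uniform points of the sphere. Let $b(q)=2^{-N}\binom N{N(1+q)/2}$ be the law of the overlap on the cube.

For $x,x'$ with overlap $q$, the pair $(O^\top x,O^\top x')$ has the law of

$$u,\,u'=\sqrt{\tfrac{1+q}2}\,W_1\pm\sqrt{\tfrac{1-q}2}\,W_2,$$

with $W$ as in Lemma 1. Therefore

$$K(q):=\mathbb E f(u)f(u')=Z_{\rm sph}^{-2}\,\mathbb E\exp\Big(\tfrac{1+q}2\,\beta W_1^\top DW_1+\tfrac{1-q}2\,\beta W_2^\top DW_2\Big). \tag{11}$$

This is an entire function, and $|K(q)|\le K(\mathrm{Re}\,q)$.

Apply Lemma 1 with $G_1,G_2$ the matrices (1) for $\beta D$ at $v=1\pm q$. By (3) and (4), for small real $q$,

$$K(q)\le C\exp\frac N2\Big(\int_1^{1+q}R-\int_{1-q}^1R\Big).$$

By (2), $R'$ is bounded away from $1$ near $v=1$. So there is $\theta<1$ such that, for small $\epsilon$,

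$$|K(q)|\le Ce^{\theta N(\mathrm{Re}\,q)^2/2}\qquad\text{for }|\mathrm{Re}\,q|\le2\epsilon,\ \ |\mathrm{Im}\,q|\le N^{-1/2}. \tag{12}$$

Also, $K\nu$ is the density of the overlap of two independent samples of $f$. By (6),

$$\int_{|q|>\epsilon}|K|\,\nu\,dq\le e^{-cN}. \tag{13}$$

**Lemma 6.** Let $\theta<1$, and let $\epsilon$ be small in terms of $\theta$. Suppose that an entire function $F$ satisfies (12) and (13) in place of $K$, and is orthogonal in $L^2(\nu)$ to all polynomials of degree at most $4k$. Then

$$\sum_{|q|\le\epsilon}b(q)F(q)=O(N^{-k-1}).$$

*Proof.* Extend $b$ by the Gamma function. Uniformly for complex $|q|\le1/2$, Stirling's series gives

$$\log\frac{Nb(q)}{2\nu(q)}=Nh_{-1}(q)+\sum_{j=0}^kN^{-j}h_j(q)+O(N^{-k-1}).$$

The $h_j$ are even and analytic, with $h_{-1}=q^4/6+O(q^6)$ and $h_0=\log(1-q^2)$.

Put $t=\sqrt Nq$. By Cauchy's estimates, each $t$-derivative of $\sqrt N\,bF$ is $O(e^{-ct^2})$ on $|t|\le\epsilon\sqrt N$. The lattice has mesh $2/\sqrt N$ in $t$. By the Euler–Maclaurin formula, the sum equals $\frac N2\int_{-\epsilon}^\epsilon bF\,dq$ up to an error smaller than any power of $1/N$.

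Now expand in $1/N$ at fixed $t$. In the logarithm above the term of order $N^0$ vanishes, and for $j\ge1$ the coefficient of $N^{-j}$ has degree at most $2j+2\le4j$. Exponentiating,

$$\frac{Nb}{2\nu}=\sum_{j\le k}N^{-j}p_j(t)+O\Big(N^{-k-1}(1+|t|)^{C_k}e^{C\epsilon^2t^2}\Big),\qquad \deg p_j\le4j.$$

By orthogonality and (13), the polynomials contribute an exponentially small amount. By (12), the remainder contributes $O(N^{-k-1})$ as soon as $\theta+2C\epsilon^2<1$. ∎

### 4.3 Proof of Theorem 2

**Removing large overlaps.** Let $\Phi=f\Phi_1-\Phi_2$ be a function from the sphere to a Euclidean space. Assume that $|\Phi_1|,|\Phi_2|\le N^C$ and that $\Phi_1(u)\cdot\Phi_1(u')\ge0$ for all $u,u'$. Split

$$|\mathbb E_x\Phi(O^\top x)|^2=T_{\rm in}+T_{\rm out},$$

according to whether the two replicas satisfy $|q|\le\epsilon$ or not.

On $\Omega$ we have $|T_{\rm out}|\le N^Ce^{-cN}(1+L)$, because for each $x$ only an exponentially small fraction of the $x'$ have $|q|>\epsilon$. Everywhere we have $T_{\rm in}\ge-N^C(1+L)$, because the term quadratic in $f$ is nonnegative. By Theorem 3,

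$$\mathbb E\big[|\mathbb E_x\Phi(O^\top x)|^2\mathbf 1_\Omega\big]\le\sum_{|q|\le\epsilon}b(q)F(q)+e^{-cN},\qquad F(q)=\mathbb E\,\Phi(u)\cdot\Phi(u'). \tag{14}$$

**Part (ii).** Let $Q_\ell$ be the orthogonal polynomials of $\nu$, with $Q_\ell(1)=1$. Let $n_\ell\le N^\ell$ be the dimension of the harmonics of degree $\ell$. Then

$$f_\ell(u)=n_\ell\int f(w)\,Q_\ell(u\cdot w/N),$$

so $|f_\ell|\le N^\ell$. We may thus take $\Phi=f-\sum_{\ell\le4k}f_\ell$ in (14).

By the Funk–Hecke formula, $F=K-\sum_{\ell\le4k}\|f_\ell\|_2^2\,Q_\ell$. The subtracted sum is the projection of $K$ in $L^2(\nu)$ on polynomials of degree at most $4k$. In the variable $\sqrt Nq$, the moments of $\nu$ converge to Gaussian moments, and those of $K\nu$ are bounded by (12) and (13). So this projection has bounded coefficients, and Lemma 6 applies to $F$. Markov's inequality gives (ii).

**Part (i).** We have $L_0=1$. The odd terms vanish because $f$ is even, and $L_2=0$ because $\mathbb E_xxx^\top=I$. Part (ii) with $k=1$ gives $L=1+L_4+O_P(1/N)$. In Appendix A we prove

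$$L_4=-\tfrac14\Xi+O_P(1/N),\qquad \frac{\sqrt N}{\sqrt8\,\chi}\,\Xi\Longrightarrow\mathcal N(0,1). \tag{15}$$

Together with (4) and $\mathrm{tr}\,G^2=1+\chi$, this proves (i).

**Part (iii).** Let $\bar G=\int uu^\top f$. By (17) in Appendix A, $\|\bar G-G_\beta\|_F=O(1)$. Take

$$\Phi(u)=\Big(f(u)(uu^\top-\bar G),\ \sqrt{2N\|\bar G\|}\,(f(u)-1)\Big).$$

The second component ensures the positivity needed for (14):

$$\Phi_1(u)\cdot\Phi_1(u')=N^2q^2-u^\top\bar Gu-u'^\top\bar Gu'+\mathrm{Tr}\,\bar G^2+2N\|\bar G\|\ge0.$$

In the representation (11),

$$u^\top\bar Gu+u'^\top\bar Gu'=(1+q)W_1^\top\bar GW_1+(1-q)W_2^\top\bar GW_2.$$

So $F$ is entire, and $|F(q)|/N\le C+C(1+N|q|^2)K(\mathrm{Re}\,q)$. Also $\int F\nu\,dq=|\int\Phi|^2=0$.

Lemma 6 applies to $F/N$, with $k=0$ and a slightly larger $\theta$. The right side of (14) is thus $O(1)$. Hence $L\,\|\langle xx^\top\rangle-O\bar GO^\top\|_F=O_P(1)$. Since $L\to1$ in probability, (iii) follows. ∎

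## 5 The overlap in the paramagnetic phase

We now prove Theorem 3. We first show that the model stays paramagnetic under every small perturbation of its spectrum. We then show that a macroscopic overlap would contradict this stability.

For admissible $G$, put $L_G(O)=\mathbb E_xf_G(O^\top x)$. Then $\mathbb EL_G=1$, so $\mathbb E\log L_G\le0$. Call $G$ *paramagnetic* if $\mathbb E\log L_G=o(N)$. This property depends only on the spectrum of $G$.

The function $\log L_G$ is $CN$-Lipschitz in $O$ for the operator norm. By (5), it deviates from its mean by $tN$ with probability at most $2e^{-ct^2N}$.

### 5.1 Monotonicity and stability

We say that $G'$ *majorizes* $G$ if they have the same trace and, for each $k$, the sum of the $k$ largest eigenvalues of $G'$ is at least that of $G$.

**Lemma 7.** Let $G,G'$ be admissible. If $G'$ is paramagnetic and majorizes $G$, then $G$ is paramagnetic.

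*Proof.* Take $G$ diagonal. By the Schur–Horn theorem, we may rotate $G'$ so that it has the same diagonal as $G$.

Fix $\eta>0$. Split the indices into a bounded number of blocks $I$, on each of which $G_{jj}$ varies by at most $\eta$. Let $\mathcal T$ be the set of points of the sphere such that

$$\sum_I\Big(|u_I|-\big(\textstyle\sum_{j\in I}G_{jj}\big)^{1/2}\Big)^2\le\eta^2N.$$

By (6), both $f_G$ and $f_{G'}$ give mass at least $1-e^{-cN}$ to $\mathcal T$.

Let $H$ be Haar distributed on the block-diagonal orthogonal matrices, and put $\bar f(u)=\mathbb E_Hf_{G'}(Hu)$. These matrices preserve $\mathcal T$ and $\bar f$, and they change $\log f_G$ by at most $C\eta N$. For any two points of $\mathcal T$, one of these matrices brings the first within $2\eta\sqrt N$ of the second. Since $\log\bar f$ and $\log f_G$ are $C\sqrt N$-Lipschitz, each oscillates by at most $C\eta N$ on $\mathcal T$.

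Comparing the integrals over $\mathcal T$, we get $f_G\ge\frac12e^{-C\eta N}\bar f\,\mathbf 1_{\mathcal T}$. Hence

$$L_G(O)\ge\tfrac12e^{-C\eta N}\,\mathbb E_H\tilde L(OH^\top),\qquad \tilde L(O)=\mathbb E_x(f_{G'}\mathbf 1_{\mathcal T})(O^\top x).$$

We have $\mathbb E(L_{G'}-\tilde L)\le e^{-cN}$, and $G'$ is paramagnetic. So $\tilde L\ge e^{-\eta N}$ with probability tending to one. By Fubini's theorem, with probability tending to one over $O$, this bound holds at $OH^\top$ for at least half of the $H$. Thus $\log L_G\ge-C\eta N$ with probability tending to one. We conclude by concentration, letting $\eta\to0$. ∎

**Lemma 8.** Let $0<\beta<\beta_c$. There is $\delta_0>0$ such that, for all deterministic symmetric matrices $E$ with $\|E\|\le\delta_0$, the matrix (1) associated with $\beta D+E$ at $v=1$ is paramagnetic.

*Proof.* Choose $\beta'\in(\beta,\beta_s)$ with $G_{\beta'}$ paramagnetic. Write the eigenvalues of $G_\beta$ and $G_{\beta'}$ as $g_j=1/(z-\beta d_j)$ and $g_j'=1/(z'-\beta'd_j)$. Then, for some $d_*$,

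$$g_j'-g_j=(\beta'-\beta)\,w_j(d_j-d_*),\qquad w_j=g_jg_j'\asymp1.$$

The traces agree, so $d_*$ is the mean of the $d_j$ with weights $w_j$. Writing $\bar d=\mathrm{tr}\,D$, we get

$$\sum_{j\le k}(g_j'-g_j)=\frac{\beta'-\beta}{\sum_lw_l}\sum_{j\le k<l}w_jw_l(d_j-d_l)\ge c\sum_{j\le k}(d_j-\bar d)\ge c\min(k,N-k).$$

The last step holds because the last sum is concave in $k$, vanishes at $0$ and $N$, and has maximum $\frac12\sum_j|d_j-\bar d|\ge cN$.

Adding $E$ moves each eigenvalue of $\beta D$, and hence $z$, by at most $\delta_0$. So each $g_j$ moves by at most $C\delta_0$. The trace is preserved, so the $k$-th partial sum moves by at most $C\delta_0\min(k,N-k)$. For small $\delta_0$, the perturbed matrix is admissible and is majorized by $G_{\beta'}$. Apply Lemma 7. ∎

The case $E=0$ shows that the paramagnetic values of $\beta$ form an interval.

### 5.2 The planted measure

The planted measure $\mathbb P_*$ gives the pair $(O,x^0)$ the density $f_G(O^\top x^0)$ with respect to the product of the uniform measures. Under $\mathbb P_*$, the matrix $O$ has density $L_G$. Given $O$, the configuration $x^0$ is a sample of the Gibbs measure. This is the Nishimori symmetry.

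**Lemma 9.** If $G$ is paramagnetic, then for each fixed $t>0$,

$$\mathbb E[L_G;\ L_G>e^{tN}]\le e^{-ct^2N}.$$

The constant $c$ depends only on the bounds on the spectrum.

*Proof.* The function $L_G$ is invariant under signed permutations of the rows of $O$. So under $\mathbb P_*$ it has the law of $L_G(UO_u)$. Here $u\sim f_G$, the rotation $O_u$ sends $u$ to $\mathbf 1=(1,\dots,1)$, and $U$ is Haar distributed on $SO(\mathbf 1^\perp)$.

Given $u$, we apply (5) to $U$. The conditional mean of $\log L_G$ is $C\sqrt N$-Lipschitz in $u$, because the plane rotation taking $u$ to $u'$ is at operator distance $|u-u'|/\sqrt N$ from $I$. By (6), there is a number $\mu_N$ such that

$$\mathbb P_*(|\log L_G-\mu_N|>tN)\le e^{-ct^2N}.$$

Since $G$ is paramagnetic, $\mathbb P_*(|\log L_G|\le\eta N)\ge\frac12e^{-\eta N}$ for every $\eta>0$. Taking $\eta<\min(t,ct^2)$ shows that $|\mu_N|\le2tN$. The claim follows after replacing $t$ by $t/3$. ∎

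We now add a weak SK interaction. Let $Y$ be an independent GOE matrix with off-diagonal variance $1/N$, and put

$$L^\delta=\mathbb E_x\Big[f(O^\top x)\,e^{\sqrt\delta\,x^\top Yx/2-N\delta/4}\Big].$$

We claim that for all small $\delta>0$ and all $t>0$ there is $c>0$ with

$$\mathbb E[L^\delta;\ L^\delta>e^{2tN}]\le e^{-cN}. \tag{16}$$

Indeed, $\tilde Y=O^\top YO$ is a GOE matrix independent of $O$. We have $L^\delta=S\,L_{\tilde G}(O)$, where $\tilde G$ is associated with $\beta D+\sqrt\delta\tilde Y$, and

$$S=\int f(u)\,e^{\sqrt\delta\,u^\top\tilde Yu/2-N\delta/4}.$$

By (12) and (13), $\mathbb ES^2=\int e^{\delta Nq^2/2}K\nu\,dq\le C$ for small $\delta$. Hence $\mathbb E[S;\,S>e^{tN}]$ and $\mathbb E[S;\,\|\tilde Y\|>3]$ are exponentially small.

On the event $\|\tilde Y\|\le3$, Lemmas 8 and 9 bound $\mathbb E_O[L_{\tilde G};\,L_{\tilde G}>e^{tN}]$. The bound is uniform in $\tilde Y$, because these lemmas hold for every sequence of perturbations. This proves (16).

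### 5.3 Proof of Theorem 3

Let $\mathbb P_*$ be the planted measure for $G_\beta$, and let $\mu$ be the Gibbs measure. Define

$$q_*=\sup\Big\{t\in[0,1]:\ \limsup_N\frac1N\log\mathbb E_*\,\mu^{\otimes2}(|q|\ge t)=0\Big\}.$$

We first show that $q_*=0$. Suppose not, and put $q_-=0.9\,q_*$ and $q_+=1.1\,q_*$. Then $2q_-^2-q_+^2>0$.

**A set correlated with the planted configuration.** Let $\mathcal C=\{x:|x\cdot x^0|\ge q_-N\}$. By the Nishimori symmetry, $\mathbb E_*\mu(\mathcal C)\ge e^{-o(N)}$ along a subsequence, to which we restrict. So $\mu(\mathcal C)\ge e^{-o(N)}$ with $\mathbb P_*$-probability at least $e^{-o(N)}$.

Since $q_+>q_*$, there is $c_0>0$ such that $\mu^{\otimes2}(|q|\ge q_+)\le e^{-2c_0N}$ outside an event of exponentially small probability. Also $\mathbb P_*(L\le s)\le s$ for all $s>0$. Let $\mu_{\mathcal C}$ be $\mu$ conditioned on $\mathcal C$. With $\mathbb P_*$-probability at least $e^{-o(N)}$, we therefore have simultaneously

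$$L\,\mu(\mathcal C)\ge e^{-o(N)},\qquad \mu_{\mathcal C}^{\otimes2}(|q|\ge q_+)\le e^{-c_0N}.$$

**Planting the SK interaction.** Extend $\mathbb P_*$ by setting $Y=Y_0+\sqrt\delta\,x^0(x^0)^\top/N$, with $Y_0$ an independent GOE matrix. Then $(O,Y)$ has density $L^\delta$. Keeping only the configurations in $\mathcal C$ gives

$$\log L^\delta\ge\log\big(L\,\mu(\mathcal C)\big)+\frac{N\delta q_-^2}2-\frac{N\delta}4+\phi(\delta),\qquad \phi(\delta)=\log\int e^{\sqrt\delta\,x^\top Y_0x/2}d\mu_{\mathcal C}.$$

Gaussian integration by parts in $Y_0$ yields

$$\mathbb E_{Y_0}\phi(\delta)=\frac N4\int_0^\delta\big(1-\mathbb E_{Y_0}\langle q^2\rangle_s\big)\,ds,$$

where $\langle\cdot\rangle_s$ refers to two replicas of $\mu_{\mathcal C}$ tilted by $e^{\sqrt s\,x^\top Y_0x/2}$.

When $\|Y_0\|\le3$, this tilt multiplies two-replica probabilities by at most $e^{6\sqrt\delta N}$. Fix $\delta$ so small that $6\sqrt\delta<c_0$ and (16) holds. Then $\mathbb E_{Y_0}\langle q^2\rangle_s\le q_+^2+o(1)$, uniformly in $s\le\delta$. Moreover $\phi(\delta)$ has variance $O(N)$, by the Gaussian Poincaré inequality.

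Hence, with $\mathbb P_*$-probability at least $e^{-o(N)}$,

$$\log L^\delta\ge\frac{N\delta}4\big(2q_-^2-q_+^2\big)-o(N).$$

This contradicts (16), so $q_*=0$.

**Conclusion.** The quantity that defines $\Omega$ equals $L^2\mu^{\otimes2}(|q|>\epsilon)$. Since $q_*=0$, the second factor is at most $e^{-c_1N}$ outside an event of exponentially small $\mathbb P_*$-probability. By Lemma 9, the same is true of the bound $L\le e^{c_1N/4}$.

So for small $c$ we have $\mathbb E[L\mathbf 1_{\Omega^c}]=\mathbb P_*(\Omega^c)\le e^{-cN}$. On $\Omega^c$ we have $L\ge e^{-cN/2}$, and therefore $\mathbb P(\Omega^c)\le e^{-cN/2}$. Decreasing $c$ only enlarges $\Omega$, and finishes the proof. ∎

## Appendix A: The quartic harmonic

We prove (15).

**Moments of the spherical model.** Let $g_j$ be the diagonal entries of $G_\beta$. Let $p$ be the density of $|w|^2$ for $w\sim\mathcal N(0,G_\beta)$. Biasing by $w_j^2$, or by $w_j^2w_l^2$, multiplies its characteristic function by one or two factors $(1-2\mathrm ig\theta)^{-1}=1+O(|\theta|)$. The density therefore changes by at most $C\int|\theta|(1+c\theta^2)^{-N/4}d\theta=O(1/N)$. Since $p(N)\asymp N^{-1/2}$,

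$$\int u_j^2f=g_j+O(N^{-1/2}),\qquad \int u_j^2u_l^2f=(1+2\delta_{jl})g_jg_l+O(N^{-1/2}). \tag{17}$$

Moments that are odd in some coordinate vanish. So the tensor $T=\int u^{\otimes4}f$ is within $O(\sqrt N)$ of $3\,\mathrm{Sym}(G_\beta\otimes G_\beta)$ in Euclidean norm.

**Identification of $L_4$.** Let $\Pi$ be the orthogonal projection of symmetric $4$-tensors on traceless ones. For traceless $S,S'$,

$$\int\langle S,u^{\otimes4}\rangle\langle S',u^{\otimes4}\rangle=\gamma_N\langle S,S'\rangle,\qquad \gamma_N=\frac{24N^3}{(N+2)(N+4)(N+6)}.$$

Hence $f_4(u)=\gamma_N^{-1}\langle\Pi T,u^{\otimes4}\rangle$. With $\mathcal D=\sum_ie_i^{\otimes4}$, we have

$$\mathbb E_xx^{\otimes4}=3\,\mathrm{Sym}(I\otimes I)-2\mathcal D,\qquad \Pi\mathcal D=\mathcal D-\tfrac3{N+2}\mathrm{Sym}(I\otimes I).$$

Writing $O\cdot$ for the action on tensors, and using $\mathrm{Tr}\,M=0$, we obtain

$$L_4=-\frac2{\gamma_N}\langle O\cdot T,\Pi\mathcal D\rangle,\qquad \Xi=\langle M\otimes M,\Pi\mathcal D\rangle=\langle G\otimes G,\Pi\mathcal D\rangle.$$

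Traceless tensors form an irreducible representation of dimension $n_4\sim N^4/24$, and $|\Pi\mathcal D|^2\sim N$. By Schur orthogonality, for every fixed symmetric tensor $S$,

$$\mathbb E\langle O\cdot S,\Pi\mathcal D\rangle^2=(24+o(1))\,N^{-3}\,|\Pi S|^2. \tag{18}$$

The error $O(\sqrt N)$ in $T$ therefore contributes $O_P(1/N)$ to $L_4$. This gives $L_4=-6\gamma_N^{-1}\Xi+O_P(1/N)$.

To compute the variance of $\Xi$, let $S=\mathrm{Sym}(M\otimes M)$. Then $|S|^2=\frac13N^2\chi^2+O(N)$. The kernel of $\Pi$ consists of the tensors $\mathrm{Sym}(I\otimes E)$ with $E$ symmetric. Such a tensor has squared norm at least $N\|E\|_F^2/6$, and its inner product with $S$ is $\frac23\mathrm{Tr}\,M^2E=O(\sqrt N\|E\|_F)$. So $|S-\Pi S|=O(1)$, and (18) gives

$$\mathbb E\,\Xi^2\sim 8\chi^2/N.$$

Since $\gamma_N=24+O(1/N)$, the first half of (15) follows.

**Normality.** We use the following theorem of Meckes [Mec09]. Let $\phi$ be an eigenfunction of the Laplacian on a compact Riemannian manifold without boundary, with eigenvalue $-\lambda<0$ and $\mathbb E\phi^2=1$ under the normalized volume. Then the total variation distance between the law of $\phi$ and $\mathcal N(0,1)$ is at most $\frac2\lambda\,\mathbb E\big||\nabla\phi|^2-\mathbb E|\nabla\phi|^2\big|$.

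The function $\Xi$ on $SO(N)$ is a matrix coefficient of the harmonics of degree $4$. Use the metric in which the generators $e_ie_j^\top-e_je_i^\top$, $i<j$, are orthonormal. Then $\Xi$ is an eigenfunction with $\lambda=4(N+2)$, and

$$|\nabla\Xi|^2=16\sum_{i<j}M_{ij}^2(M_{ii}-M_{jj})^2.$$

The entries of $M$ are centered, and by (5) they are $O(N^{-1/2})$ in every $L^p$. So in $L^2$ the derivative of the right side is $O(N^{-3/2})$ with respect to an off-diagonal entry, and $O(N^{-1/2})$ with respect to a diagonal entry. Its gradient thus has bounded second moment, and (5) gives $\mathrm{Var}\,|\nabla\Xi|^2=O(1/N)$.

Finally, $\lambda\,\mathbb E\,\Xi^2\sim32\chi^2$ is bounded below. The law of $\Xi/(\mathbb E\,\Xi^2)^{1/2}$ is therefore within $O(N^{-1/2})$ of $\mathcal N(0,1)$ in total variation. This proves (15). ∎

## References

[ALR87] M. Aizenman, J. L. Lebowitz, D. Ruelle. Some rigorous results on the Sherrington–Kirkpatrick spin glass model. *Commun. Math. Phys.* 112, 1987.

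[Bol18] E. Bolthausen. A Morita type proof of the replica-symmetric formula for SK. arXiv:1809.07972.

[BS16] B. B. Bhattacharya, S. Sen. High temperature asymptotics of orthogonal mean-field spin glasses. *J. Stat. Phys.* 162, 2016.

[BSXY22] C. Brennecke, A. Schertzer, C. Xu, H.-T. Yau. The two point function of the SK model without external field at high temperature. arXiv:2212.14476.

[Che19] W.-K. Chen. Phase transition in the spiked random tensor with Rademacher prior. *Ann. Statist.* 47, 2019.

[CLSX26] Y. Cheng, S.-H. Liu, Q.-M. Shao, J.-Y. Xu. Critical-window fluctuations and disorder universality for the Sherrington–Kirkpatrick model. arXiv:2609.07446.

[DH26] H. Du, B. Huang. Fluctuations of the Sherrington–Kirkpatrick free energy at critical temperature. arXiv:2607.02172.

[DS19] J. Ding, N. Sun. Capacity lower bound for the Ising perceptron. *STOC*, 2019.

[EAG22] A. El Alaoui, J. Gaitonde. Bounds on the covariance matrix of the Sherrington–Kirkpatrick model. arXiv:2212.02445.

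[EAKJ20] A. El Alaoui, F. Krzakala, M. I. Jordan. Fundamental limits of detection in the spiked Wigner model. *Ann. Statist.* 48, 2020.

[FLS22] Z. Fan, Y. Li, S. Sen. TAP equations for orthogonally invariant spin glasses at high temperature. arXiv:2202.09325.

[FMWW26] Z. Fan, T. Misiakiewicz, L. Wang, G. G. Wen. Dynamical mean-field limit and replica-symmetric free energy for the orthogonally-invariant SK model. arXiv:2607.10102.

[FW21] Z. Fan, Y. Wu. The replica-symmetric free energy for Ising spin glasses with orthogonally invariant couplings. arXiv:2105.02797.

[GM05] A. Guionnet, M. Maïda. A Fourier view on the R-transform and related asymptotics of spherical integrals. *J. Funct. Anal.* 222, 2005.

[Hua24] B. Huang. Capacity threshold for the Ising perceptron. *FOCS*, 2024.

[LY26] J. Liu, Z. Yu. TAP accuracy below the fluctuation scale and universal posterior geometry in spherical linear models. arXiv:2609.20577.

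[Mec09] E. Meckes. On the approximate normality of eigenfunctions of the Laplacian. *Trans. Amer. Math. Soc.* 361, 2009.

[Mec19] E. Meckes. *The Random Matrix Theory of the Classical Compact Groups.* Cambridge University Press, 2019.

[MFL+19] A. Maillard, L. Foini, A. Lage Castellanos, F. Krzakala, M. Mézard, L. Zdeborová. High-temperature expansions and message passing algorithms. arXiv:1906.08479.

[MPR94] E. Marinari, G. Parisi, F. Ritort. Replica field theory for deterministic models II. *J. Phys. A* 27, 1994.

[OAI26] OpenAI. All-temperature pressure for orthogonally invariant Ising spin glasses. Preprint, github.com/openai/math, 2026.

[OPW13] M. Opper, U. Paquet, O. Winther. Perturbative corrections for approximate inference in Gaussian latent variable models. arXiv:1301.2724.

[OW05] M. Opper, O. Winther. Expectation consistent approximate inference. *J. Mach. Learn. Res.* 6, 2005.

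[PP95] G. Parisi, M. Potters. Mean-field equations for spin models with orthogonal interaction matrices. *J. Phys. A* 28, 1995.

[RSF19] S. Rangan, P. Schniter, A. K. Fletcher. Vector approximate message passing. *IEEE Trans. Inf. Theory* 65, 2019.
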